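\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Almost canonical varieties]{On the volume and automorphisms of almost canonical varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $n$-dimensional varieties with ample canonical class and discrepancies at least $-\eta$ whose volume is $2^{-\Theta(n2^n/\log(1/\eta))}$. We show that no weighted Fermat hypersurface does better.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\mathbb{C}$, and all logarithms are to base two. We say that a variety is $(1-\eta)$-\emph{log canonical} if all of its discrepancies are at least $-\eta$. The case $\eta=0$ is that of canonical singularities.

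\begin{theorem}\label{t_main}
There is an absolute constant $C$ with the following property. Let $n\geq 5$ and $2^{-2^{n/5}}\leq \eta\leq 1/2$. Let $v$ be the smallest volume of a $(1-\eta)$-log canonical Fermat variety of dimension $n$, in the sense of \eqref{d_fermat}. Then
$$
\frac 1{20}\cdot\frac{n2^n}{\log (1/\eta)}\leq \log\frac 1v\leq C\cdot\frac{n2^n}{\log(1/\eta)}.
$$
\end{theorem}

Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX} proved that an $n$-fold $X$ of general type has at most $c(n)\cdot\vol(X,K_X)$ birational automorphisms, and they asked how large $c(n)$ is. The optimal values $c(1)=42$ and $c(2)=42^2$ are due to Hurwitz and to Xiao \cite{Xiao}.

The expected upper bound comes from Sylvester's sequence. Put
$$
r_0=1,\qquad s_i=r_i+1,\qquad r_{i+1}=r_is_i.
$$
If $H_0,\dots,H_{n+1}$ are general hyperplanes, then Koll\'ar's pair
$$
\Big(\mathbb{P}^n,\ \sum_{i=0}^{n+1}\big(1-\tfrac 1{s_i}\big)H_i\Big)
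$$
has volume $r_{n+2}^{-n}=2^{-\Theta(n2^n)}$. This is conjecturally the least volume of a kawamata log terminal pair of general type with standard coefficients, see \cite{Kollar}, \cite{HMX} and \cite{TW}. The conjecture would give $c(n)\leq r_{n+2}^n$.

The known varieties of small volume are of two very different sizes. Totaro and Wang \cite{TW} and Totaro \cite{Totaro} found kawamata log terminal varieties whose volumes have logarithm asymptotic to that of Koll\'ar's pair. With canonical singularities, the examples of Esser, Totaro and Wang \cite{ETW} have $2^{n/2}$ in place of $2^n$.

One might attribute the difference to discrepancies close to $-1$. The next result shows that this explanation is wrong.

\begin{theorem}\label{t_example}
Let $n\geq 2$ and $1\leq l\leq (n+1)/2$ be integers. Put $k=n+1-l$ and $d=s_lr_k$. Then there is a Fermat variety $X$ of dimension $n$, so that $K_X$ is ample, such that
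\begin{enumerate}
\item the smallest discrepancy of $X$ is $-1/s_l$,
\item $\vol(X,K_X)=1/(s_l\,r_l^{\,l-1}d^{\,k-2})$,
\item $|\Aut(X)|\geq d^n\cdot\vol(X,K_X)$, and
\item $\phi_{mK_X}$ is not birational for $0<m<d/2$.
\end{enumerate}
\end{theorem}

For instance, $n=3$ and $l=1$ give $X_{126}\subset\mathbb{P}(63,42,18,1,1)$. It has discrepancies at least $-1/3$ and at least $126^3\cdot\vol(X,K_X)$ automorphisms.

Thus for every fixed $\eta>0$, the analogue of $c(n)$ for $(1-\eta)$-log canonical varieties with ample canonical class is at least a fixed positive power of $r_{n+2}^n$, once $n$ is large. If Koll\'ar's conjecture holds, this is the true order of growth. At the other end, $l\approx n/2$ gives the growth rate $2^{n/2}$ of \cite{ETW}.

Increasing $l$ by one roughly squares the smallest discrepancy in absolute value, and roughly halves the logarithm of the volume. The converse is that Fermat varieties must always pay this price.

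\begin{theorem}\label{t_converse}
There is an absolute constant $C$ with the following property. Let $0\leq s\leq n/5$ be an integer, and let $X$ be a $(1-1/r_s)$-log canonical Fermat variety of dimension $n$ with exponents $a_1,\dots,a_{n+2}$. Then
$$
1-\sum\frac 1{a_i}\geq 2^{-C2^{n-s}}\qquad\text{and}\qquad \vol(X,K_X)\geq 2^{-Cn2^{n-s}}.
$$
\end{theorem}

These results fall short of determining $c(n)$. The varieties in \eqref{t_example} are not canonical, so they give no new bound for smooth varieties, and \eqref{t_converse} is proved only for Fermat varieties. They do show that any proof of $\log c(n)=o(n2^n)$ must use more than a fixed negative lower bound for discrepancies.

\begin{question}
Does the volume bound in \eqref{t_converse} hold for every $(1-1/r_s)$-log canonical $n$-fold with ample canonical class?
\end{question}

\subsection{Sketch of the proof of \eqref{t_main}}

Put $\epsilon=1-\sum 1/a_i$. The log discrepancies of a Fermat variety are governed by the sums $\alpha(t)=\sum\{t/a_i\}$, and $\alpha(t)+t\epsilon$ is always an integer.

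For \eqref{t_example} we use two blocks of exponents. The first block is Sylvester's sequence, and it makes $\epsilon$ small. The second block is a shorter, rescaled copy of the same sequence. It forces $\alpha(t)+t\epsilon\geq 2$ as soon as $t\epsilon>1/s_l$.

For \eqref{t_converse} we take the largest $t$ such that $\alpha(t)+t\epsilon=1$, $\alpha(t)>0$, and the smallest quarter of the exponents divide $t$. No multiple of $t$ has the same properties. By Minkowski's theorem, it follows that at least $s$ of the numbers $\{t/a_i\}$ are not too small. This step adapts an argument for lattice simplices due to Hensley \cite{Hensley}, Pikhurko \cite{Pikhurko} and Averkov \cite{Averkov}.

The usual lower bound for $\epsilon$ loses a square for each exponent, because denominators have to be cleared. The $s$ denominators just found only have to be cleared approximately, and this saves $s$ squarings. If no such $t$ exists, the repeated squaring is replaced by a Fibonacci recursion, which saves even more.

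\section{Preliminaries}

\subsection{Notation and conventions}

We follow \cite{KM} for discrepancies. The fractional part of a real number $x$ is $\{x\}$, and its distance to the nearest integer is $\|x\|$. The rational map given by $|D|$ is $\phi_D$. Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

\subsection{Sylvester's sequence}

The integers $s_i$ are pairwise coprime. By induction,
$$
r_m=\prod_{i<m}s_i,\qquad \sum_{i<m}\frac 1{s_i}=1-\frac 1{r_m},\qquad s_m\leq 2^{2^m},
$$
and $r_m\geq 2^{2^{m-1}}$ for $m\geq 1$.

The proof of the next lemma is Soundararajan's \cite{Sound}. We include it because we need the statement for real numbers.

\begin{lemma}\label{l_sylvester}
Let $z_1\geq\dots\geq z_m>0$ be real numbers such that
$$
z_1\cdots z_j\leq 1-(z_1+\dots+z_j)\qquad\text{for } 1\leq j\leq m.
$$
Then $1-(z_1+\dots+z_m)\geq 1/r_m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $c_i=1/s_{i-1}$, and suppose that $\sum_{i\leq m} z_i>\sum_{i\leq m} c_i$. Then $\prod_{i\leq m}z_i<1/r_m=\prod_{i\leq m}c_i$.

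Let $h\leq m$ be the largest index such that $z_h\cdots z_m\leq c_h\cdots c_m$. By maximality, $z_h\cdots z_j\leq c_h\cdots c_j$ for all $h\leq j\leq m$. The $z_i$ are decreasing, so summation by parts gives
$$
\sum_{i=h}^m(c_i-z_i)\geq\sum_{i=h}^m z_i\ln\frac{c_i}{z_i}\geq 0.
$$
By induction $\sum_{i<h}(c_i-z_i)\geq 0$, and we have a contradiction.
\end{proof}

\subsection{Fermat varieties}

\begin{definition}\label{d_fermat}
Let $n\geq 2$ and $N=n+2$. Let $a_1,\dots,a_N$ be positive integers with least common multiple $d$. Suppose that
$$
\epsilon=1-\sum_{i=1}^N\frac 1{a_i}>0,
$$
and that any $N-1$ of the integers $d/a_i$ have no common factor. The \textbf{Fermat variety} with exponents $a_1,\dots,a_N$ is
$$
X=(x_1^{a_1}+\dots+x_N^{a_N}=0)\subset\mathbb{P}(d/a_1,\dots,d/a_N).
$$
For $t\in\mathbb{Z}$ we put $\alpha(t)=\sum_i\{t/a_i\}$.
\end{definition}

Note that $\alpha(t)+t\epsilon=t-\sum\lfloor t/a_i\rfloor$ is an integer.

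\begin{lemma}\label{l_fermat}
Let $X$ be a Fermat variety.
\begin{enumerate}
\item $K_X$ is ample, the group $G=(\prod\mu_{a_i})/\mu_d$ acts faithfully on $X$, and $\vol(X,K_X)=|G|\,\epsilon^n$.
\item Let $0\leq\eta\leq 1$. Then $X$ is $(1-\eta)$-log canonical if and only if $\alpha(t)\geq 1-\eta$ for every integer $t$ which is divisible by at least two of $a_1,\dots,a_N$ but not by $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The punctured affine cone over $X$ is smooth. By the condition on the weights, $\mathbb{C}^*$ acts freely on it in codimension one.

The monomials $x_i^{a_i}$ define a Galois cover
$$
\pi\colon X\longrightarrow\mathbb{P}^n=(u_1+\dots+u_N=0)\subset\mathbb{P}^{N-1}
$$
with group $G$. It is branched exactly over the hyperplanes $H_i=(u_i=0)$, with index $a_i$ over $H_i$. Hence $K_X$ is the pullback of $K_{\mathbb{P}^n}+\sum(1-1/a_i)H_i$, which has degree $\epsilon$. This is (1).

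At any point of the punctured cone at least two coordinates are non-zero. The stabiliser $\Gamma$ of the point consists of the elements $\exp(2\pi\sqrt{-1}\,t/d)$ such that $a_i$ divides $t$ whenever $x_i\neq 0$.

Use one non-zero coordinate to take a slice, and solve the equation for a second. The other $n$ coordinates identify $X$ analytically locally with $\mathbb{C}^n/\Gamma$, and $\Gamma$ contains no reflections.

This quotient is the toric variety of the positive orthant, for the lattice generated by $\mathbb{Z}^n$ and the vectors $(\{t/a_i\})_i$ coming from $\Gamma$. The log discrepancy of the divisor attached to a primitive vector is the sum of its coordinates, see \cite[\S 4]{Reid}. By passing to a toric resolution, we see that the quotient is $(1-\eta)$-log canonical if and only if every non-zero lattice vector in the orthant has coordinate sum at least $1-\eta$.

This condition is automatic for vectors in $\mathbb{Z}^n$. In the non-trivial class corresponding to $t$, the smallest sum is $\alpha(t)$. Every $t$ divisible by two of the exponents occurs for some point, and so (2) follows.
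\end{proof}

\section{Almost canonical varieties of small volume}

In this section we prove \eqref{t_example}. Let $n$, $l$, $k$ and $d=s_lr_k$ be as in the statement. Then $k\geq\max(l,2)$, and $r_l$ divides $r_k$. Put
$$
b_j=s_j\quad(0\leq j<l)\qquad\text{and}\qquad b_l=r_l.
$$
Each $b_j$ divides $r_l$, and $\sum_{j\leq l}1/b_j=1$. Consider the hypersurface
$$
X=\Big(\sum_{i=0}^{k-1}x_i^{s_i}+\sum_{j=0}^{l}y_j^{\,db_j/r_l}=0\Big),
$$
where $x_i$ has weight $d/s_i$ and $y_j$ has weight $r_l/b_j$.

There are $k+l+1=n+2$ exponents. They all divide $d$, and the exponent of $y_l$ is $d$. The weight of $y_l$ is one, and the weights of $y_0,\dots,y_{l-1}$ have no common factor. Finally,
$$
\epsilon=\frac 1{r_k}-\frac{r_l}d=\frac 1d.
$$
Thus $X$ is a Fermat variety of dimension $n$.

\begin{lemma}\label{l_age}
If $0<t<d$ is an integer, then $\alpha(t)\geq 1-1/s_l$. Equality holds for $t=r_k$.
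\end{lemma}

\begin{proof}
Put $\xi=t/r_k$ and $\xi'=tr_l/d=\xi-\xi/s_l$. Then $0<\xi<s_l$ and $0<\xi'<r_l$.

The first block contributes $\sum_{i<k}\{t/s_i\}$ to $\alpha(t)$. This is non-negative and congruent to $-\xi$ modulo $\mathbb{Z}$, so it is at least $\lceil\xi\rceil-\xi$.

Let $p=\lfloor\xi'\rfloor$. The second block contributes
$$
\sum_j\{\xi'/b_j\}=\xi'-\sum_j\lfloor p/b_j\rfloor.
$$
Therefore
$$
\alpha(t)\geq \lceil\xi\rceil-\sum_j\lfloor p/b_j\rfloor-\frac{\xi}{s_l}.
$$

If $p=0$, the right hand side is at least $\lceil\xi\rceil(1-1/s_l)\geq 1-1/s_l$.

Otherwise $0<p<r_l=b_l$, so $p/b_l$ is not an integer and $\sum_j\lfloor p/b_j\rfloor\leq p-1$. As $\xi>\xi'\geq p$, we also have $\lceil\xi\rceil\geq p+1$. Hence $\alpha(t)\geq 2-\xi/s_l>1$.

For $t=r_k$ the two blocks contribute $0$ and $r_l/s_l$.
\end{proof}

\begin{proof}[Proof of \eqref{t_example}]
The function $\alpha$ has period $d$, and $r_k$ is divisible by the two exponents $s_0$ and $s_1$. So (1) follows from \eqref{l_age} and (2) of \eqref{l_fermat}.

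By (1) of \eqref{l_fermat}, $|G|=d^n\vol(X,K_X)$, which gives (3). The product of the exponents is $r_kd^{\,l+1}r_l^{1-l}$. Therefore
$$
\vol(X,K_X)=r_kd^{\,l-n}r_l^{1-l}=\frac 1{s_l\,r_l^{\,l-1}d^{\,k-2}},
$$
which is (2).

By adjunction, $H^0(X,mK_X)$ is the part of degree $m$ of the homogeneous coordinate ring. If $m<d/2$, these sections do not involve $x_0$. They are therefore invariant under the non-trivial involution $x_0\mapsto -x_0$ of $X$. This gives (4).
\end{proof}

\section{Lower bounds for Fermat varieties}

In this section we prove \eqref{t_converse}. Order the exponents so that $a_1\leq\dots\leq a_N$, and put
$$
\epsilon_m=1-\sum_{i\leq m}\frac 1{a_i}\qquad\text{and}\qquad A_m=a_1\cdots a_m.
$$
As $\epsilon_mA_m$ is a positive integer, \eqref{l_sylvester} gives
\begin{equation}\label{e_basic}
\epsilon_m\geq 1/r_m\qquad (0\leq m\leq N).\tag{$\flat$}
\end{equation}
This proves the required bound for $\epsilon=\epsilon_N$ if $s=0$. So we assume that $1\leq s\leq n/5$ and that $X$ is $(1-1/r_s)$-log canonical. Put $j=\lceil N/4\rceil\geq 2$.

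\begin{definition}
A positive integer $t$ is \textbf{junior} if it is divisible by each of $a_1,\dots,a_j$, and
$$
\alpha(t)+t\epsilon=1\qquad\text{and}\qquad\alpha(t)>0.
$$
\end{definition}

A junior integer is not divisible by $d$, as $\alpha(t)>0$. So $t\epsilon\leq 1/r_s$, by (2) of \eqref{l_fermat}. In particular there are only finitely many junior integers.

\begin{lemma}\label{l_criterion}
Let $t>0$ be divisible by each of $a_1,\dots,a_j$. Suppose that there are real numbers $y_i\geq 0$, not all zero, such that $y_i\equiv t/a_i$ modulo $\mathbb{Z}$ and $\sum y_i+t\epsilon=1$. Then $t$ is junior.
\end{lemma}

\begin{proof}
As $t\epsilon>0$, every $y_i$ is less than one. Thus $y_i=\{t/a_i\}$.
\end{proof}

\begin{lemma}\label{l_large}
Suppose that junior integers exist, and let $t$ be the largest. Then there is a set $I\subset\{j+1,\dots,N\}$ with $s$ elements such that
$$
\{t/a_i\}\geq\frac 1{Nr_s}\qquad\text{for all } i\in I.
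$$
\end{lemma}

\begin{proof}
Let $z_1\geq\dots\geq z_N$ be the numbers $\{t/a_i\}$ in decreasing order. Put $\sigma_m=1-(z_1+\dots+z_m)$, so that $\sigma_m\geq t\epsilon>0$.

We claim that $\sigma_m\geq z_1\cdots z_m$ whenever $z_m>0$. The linear forms
$$
\frac{v_i}{z_i}-(v_1+\dots+v_m),\qquad 1\leq i\leq m,
$$
have determinant $\sigma_m/(z_1\cdots z_m)$. If the claim fails, then Minkowski's theorem on linear forms gives a non-zero $v\in\mathbb{Z}^m$ at which they all have absolute value less than one.

Let $V=\sum v_i$. If $V=0$, then $|v_i|<z_i<1$ for all $i$, which is impossible. Changing the sign of $v$, we may assume that $V\geq 1$.

Put $v_i=0$ for $i>m$. The numbers $(V+1)z_i-v_i$ are non-negative, and they are positive for $i\leq m$. Moreover
$$
\sum_{i=1}^N\big((V+1)z_i-v_i\big)+(V+1)t\epsilon=(V+1)-V=1.
$$
By \eqref{l_criterion}, $(V+1)t$ is junior. This contradicts the choice of $t$ and proves the claim.

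Now suppose that $0\leq m<s$ and that $z_1,\dots,z_m$ are positive. By the claim and \eqref{l_sylvester}, $\sigma_m\geq 1/r_m$. Hence
$$
Nz_{m+1}\geq\sigma_m-t\epsilon\geq\frac 1{r_{s-1}}-\frac 1{r_s}=\frac 1{r_{s-1}+1}\geq\frac 1{r_s}.
$$
By induction, $z_s\geq 1/(Nr_s)$. Finally, $\{t/a_i\}=0$ for $i\leq j$, so the indices corresponding to $z_1,\dots,z_s$ are greater than $j$.
\end{proof}

The next lemma says that the exponents indexed by $I$ can be left out of the denominator of $\epsilon_m$.

\begin{lemma}\label{l_omit}
Let $t$ and $I$ be as in \eqref{l_large}. Put
$$
M=2sNr_s,\qquad Q=M^s\qquad\text{and}\qquad P_m=\prod_{i\leq m,\ i\notin I}a_i.
$$
Then $\epsilon_m\geq 1/(2QP_m)$ for $j\leq m\leq N$.
\end{lemma}

\begin{proof}
Suppose not. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\leq u\leq Q$ such that $\tau=uP_m$ satisfies $\|\tau/a_i\|<1/M$ for all $i\in I$. Note that $\tau\epsilon_m<1/2$, and that $a_1,\dots,a_j$ divide $\tau$.

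For $i\leq m$, let $\gamma_i$ be the difference between $\tau/a_i$ and the nearest integer, so that $\gamma_i=0$ unless $i\in I$. For $i>m$, let $\gamma_i=\tau/a_i$. As $\sum\tau/a_i+\tau\epsilon=\tau$, the number
$$
\sum_{i=1}^N\gamma_i+\tau\epsilon=\sum_{i\leq m}\gamma_i+\tau\epsilon_m
$$
is an integer. Its absolute value is less than $s/M+1/2\leq 1$, so it is zero.

Put $y_i=\{t/a_i\}+\gamma_i$. If $i\notin I$, then $\gamma_i\geq 0$, so $y_i\geq 0$. If $i\in I$, then $y_i>1/(Nr_s)-1/M>0$. Further, $y_i\equiv(t+\tau)/a_i$ modulo $\mathbb{Z}$, and $\sum y_i+(t+\tau)\epsilon=1$. By \eqref{l_criterion}, $t+\tau$ is junior, a contradiction.
\end{proof}

\begin{lemma}\label{l_none}
If there are no junior integers, then $\epsilon_m\geq 1/A_{m-1}$ for $j<m\leq N$.
\end{lemma}

\begin{proof}
Let $t=A_{m-1}$ and suppose that $t\epsilon_m<1$. Then
$$
0<\alpha(t)+t\epsilon\leq\{t/a_m\}+t\epsilon_m<2,
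$$
so that $\alpha(t)+t\epsilon=1$. As $t\epsilon\leq t\epsilon_m<1$, we have $\alpha(t)>0$. Thus $t$ is junior, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{t_converse}]
By (1) of \eqref{l_fermat}, $\vol(X,K_X)\geq\epsilon^n$. So it suffices to show that $\log(1/\epsilon)=O(2^{N-s})$.

Let $h\leq N$ be the smallest index such that $\epsilon\geq\epsilon_h/2$. If $h\leq j+1$, then \eqref{e_basic} gives $\log(1/\epsilon)\leq 1+2^{j+1}$, which is enough. So we assume that $h>j+1$.

For $m<h$ we have $N/a_{m+1}\geq\epsilon_m-\epsilon>\epsilon_m/2$, that is,
\begin{equation}\label{e_next}
a_{m+1}<2N/\epsilon_m.\tag{$\sharp$}
\end{equation}
Combining \eqref{e_basic} and \eqref{e_next}, and using $j\geq N/4$, we get
$$
\log A_{j+1}\leq (j+1)\log (2N)+2^{j+1}=O(2^j).
$$
There are two cases.

Suppose that junior integers exist. With the notation of \eqref{l_omit}, put $\beta_m=\log(4NQP_m)$. As $s\leq N/5$,
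$$
\log Q\leq s\big(2^s+\log(2N^2)\big)=O(2^j),
$$
and so $\beta_j=O(2^j)$.

Let $j\leq m<h$. If $m+1\in I$, then $\beta_{m+1}=\beta_m$. Otherwise \eqref{e_next} and \eqref{l_omit} give $a_{m+1}<4NQP_m$, so that $\beta_{m+1}\leq 2\beta_m$. Exactly $N-j-s$ of the indices $j+1,\dots,N$ lie outside $I$. Applying \eqref{l_omit} once more,
$$
\log\frac 1\epsilon\leq\log\frac 2{\epsilon_h}\leq\beta_h\leq 2^{N-j-s}\beta_j=O(2^{N-s}).
$$

Now suppose that there are no junior integers. This time put $\beta_m=\log(2NA_m)$, so that $\beta_j\leq\beta_{j+1}=O(2^j)$. For $j<m<h$, \eqref{e_next} and \eqref{l_none} give $a_{m+1}<2NA_{m-1}$. Hence $\beta_{m+1}\leq\beta_m+\beta_{m-1}$.

Let $\varphi=(1+\sqrt 5)/2$. Then
$$
\log\frac 1\epsilon\leq\log(2A_{h-1})\leq\beta_h\leq\varphi^{N-j}\beta_{j+1}=O\big(2^{N/4}\varphi^{3N/4}\big).
$$
As $\varphi^3<2^{11/5}$, this is $O(2^{4N/5})$, and hence $O(2^{N-s})$.
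\end{proof}

\section{Proof of \eqref{t_main}}

\begin{proof}[Proof of \eqref{t_main}]
Put $\lambda=\log\log(1/\eta)$, so that $0\leq\lambda\leq n/5$.

Let $l=\lceil\lambda\rceil+1$. As $n\geq 5$, we have $l\leq n/5+2\leq(n+1)/2$. Further,
$$
s_l>2^{2^{l-1}}\geq 1/\eta.
$$
So the variety $X$ of \eqref{t_example} is $(1-\eta)$-log canonical. We have $k-2=n-1-l\geq n/5$ and $\log d\geq 2^{k-1}\geq 2^{n-\lambda-2}$. By (2) of \eqref{t_example},
$$
\log\frac 1v\geq(k-2)\log d\geq\frac 1{20}\cdot\frac{n2^n}{\log(1/\eta)}.
$$

For the other inequality let $s=\lfloor\lambda\rfloor$. Then $r_s\leq 2^{2^s}\leq 1/\eta$, so every $(1-\eta)$-log canonical variety is $(1-1/r_s)$-log canonical. By \eqref{t_converse},
\[
\log\frac 1v=O(n2^{n-s})=O\Big(\frac{n2^n}{\log(1/\eta)}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Averkov}
G.~Averkov, \emph{On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. \textbf{26} (2012), 515--526.

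\bibitem{ETW}
L.~Esser, B.~Totaro, and C.~Wang, \emph{Varieties of general type with doubly exponential asymptotics}, arXiv:2109.13383.

\bibitem{HMX}
C.~Hacon, J.~M\textsuperscript{c}Kernan, and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. (2) \textbf{177} (2013), 1077--1111.

\bibitem{Hensley}
D.~Hensley, \emph{Lattice vertex polytopes with interior lattice points}, Pacific J. Math. \textbf{105} (1983), 183--191.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Log surfaces of general type; some conjectures}, Contemp. Math. \textbf{162} (1994), 261--275.

\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem{Pikhurko}
O.~Pikhurko, \emph{Lattice points in lattice polytopes}, Mathematika \textbf{48} (2001), 15--24.

\bibitem{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math., vol.~46, Amer. Math. Soc., 1987, pp.~345--414.

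\bibitem{Sound}
K.~Soundararajan, \emph{Approximating $1$ from below using $n$ Egyptian fractions}, arXiv:math/0502247.

\bibitem{Totaro}
B.~Totaro, \emph{Klt varieties with conjecturally minimal volume}, arXiv:2210.11354.

\bibitem{TW}
B.~Totaro and C.~Wang, \emph{Klt varieties of general type with small volume}, arXiv:2104.12200.

\bibitem{Xiao}
G.~Xiao, \emph{Bound of automorphisms of surfaces of general type. II}, J. Algebraic Geom. \textbf{4} (1995), 701--793.

\end{thebibliography}

\end{document}
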